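\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{\G_{#1}}}

\title{The optimal polydegree bound in arbitrary length for plane polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
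\maketitle

\begin{abstract}
We ask which triangular automorphisms of the plane are limits of automorphisms of polydegree $(e_1,\ldots,e_l)$. Lewis, Perry and Straub conjectured that all those of degree less than $e_1+\cdots+e_l$ are, which is the most that dimension allows. We prove this in every length when $e_l$ exceeds a threshold depending only on the largest of the other entries. For arbitrary polydegrees we deduce that the conjectured bound is asymptotically correct, and correct up to an additive constant when the entries are bounded. We also show that it fails for $(2,n,2)$ with $n\geq3$, and we reduce the containment problem for arbitrary pairs of polydegrees to the triangular case.
\end{abstract}

\section{Introduction}

Write $\G$ for the group of polynomial automorphisms of $\IC^2$, $\A$ for its affine subgroup, and $\B$ for the subgroup of triangular maps $(aX+P(Y),bY+c)$. By the Jung--van der Kulk Theorem, $\G=\A*_{\A\cap\B}\B$. If
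$$\theta=\alpha_l\tau_l\cdots\alpha_1\tau_1\alpha_0\qquad(\alpha_i\in\A,\ \tau_i\in\B\setminus\A)$$
is a reduced expression, then $\be=(\deg\tau_1,\ldots,\deg\tau_l)$ is the \emph{polydegree} of $\theta$, and $l$ is its \emph{length}. We list the factors in the order in which they act. Inversion is a homeomorphism that reverses polydegrees, so nothing depends on this choice. Let $\G_\be$ be the set of automorphisms of polydegree $\be$, let $\cl\be$ be its Zariski closure in the ind-variety $\G$, and let $|\be|$ be the sum of the entries of $\be$.

\begin{question}\label{q:main}
For which $\bd=(d_1,\ldots,d_k)$ and $\be=(e_1,\ldots,e_l)$ is $\G_\bd\subset\cl\be$?
\end{question}

Friedland and Milnor \cite{FM} showed that $\dim\G_\be=|\be|+6$, so $|\bd|<|\be|$ is necessary if $\bd\neq\be$. Furter proved that $k\leq l$ is necessary \cite{F02} and settled the case $k=l$ \cite{F09}. For the remaining cases there is the following proposal.

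\begin{conjecture}[Lewis, Perry and Straub {\cite[Conjecture 3]{LPS}}]\label{c:LPS}
If $k<l$ and $|\bd|<|\be|$, then $\G_\bd\subset\cl\be$.
\end{conjecture}

For $l=2$ this is the containment $\G_{(a+b-1)}\subset\cl{(a,b)}$ predicted by the Polydegree Conjecture. Edo \cite{Edo} proved it when $a-1$ divides $b-1$, and Furter \cite{F15} when $a\leq3$. The main theorem of \cite{LPS} derives it from an ideal membership condition, which is checked there by computer for finitely many further pairs. Longer polydegrees behave differently: Edo and Furter \cite{EF} found that $\cl{(11,3,3)}$ meets $\G_{(19)}$, which it cannot contain. The earlier result closest to ours is the following case of the main theorem of \cite{EL}.

\begin{theorem}[Edo and Lewis]
If $2a-1$ divides $n+1$, then $\G_{(a+n+1)}\subset\cl{(a,2,n)}$.
\end{theorem}

In this paper we reach the dimension bound in every length. The results are stated in Section \ref{sec:results}, and the main one is proved in Section \ref{sec:proof}. Section \ref{sec:applications} gives applications of the theorem and of its method. Section \ref{sec:obstructions} treats obstructions to containment.

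\subsection{A numerical invariant}

The set $\cl\be$ is stable under multiplication by $\A$ on both sides. It contains every product $\alpha_l\tau_l\cdots\tau_1\alpha_0$ with $\deg\tau_i\leq e_i$, because a general such product lies in $\G_\be$. Hence $\cl\be\cdot\cl\ff\subset\cl{(\ff,\be)}$, where $(\ff,\be)$ is the concatenation. Define
$$\mu(\be)=\max\{d\mid\G_{(d)}\subset\cl\be\}.$$
Then $\G_{(d)}\subset\cl\be$ if and only if $d\leq\mu(\be)$. Reversing $\be$ does not change $\mu(\be)$, and
\begin{equation}\label{eq:basic}
\mu(\ff,\be)\geq\mu(\ff,\mu(\be)),\qquad\qquad\mu(\be)\leq|\be|-1\quad\text{if }l\geq2.
\end{equation}
For $k=1$, Conjecture \ref{c:LPS} says that the second inequality is an equality.

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $K\geq2$ there is an integer $n_0(K)\geq2$ with the following property. If $\ff$ is a nonempty sequence, of any length, with entries at most $K$, and if $n\geq n_0(K)$, then
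$$\G_{(d)}\subset\cl{(\ff,n)}\quad\Longleftrightarrow\quad d<|\ff|+n.$$
\end{theorem}

Since the threshold does not depend on the length, the theorem also gives information about sequences with no large entry.

\begin{corollary}\label{cor:all}
Let $K\geq2$, and let $\be$ be any nonempty sequence, with $r$ entries greater than $K$. Then
$$\mu(\be)\geq|\be|-n_0(K)-2r.$$
In particular $|\be|-\mu(\be)$ is bounded on sequences with bounded entries, and $\mu(\be)/|\be|\to1$ as $|\be|\to\infty$, with no restriction on $\be$.
\end{corollary}

For example, the least number of entries for which $\G_{(d)}\subset\cl{(2,\ldots,2)}$ is $d/2+O(1)$. The bound obtained in \cite{LPS} is $d-1$.

The large entry may also be placed in the middle, with exactly one family of exceptions.

\begin{theorem}\label{thm:middle}
Let $\ff$ and $\tilde\ff$ be nonempty sequences, not both equal to $(2)$. Then $\mu(\ff,n,\tilde\ff)=|\ff|+n+|\tilde\ff|-1$ for all sufficiently large $n$.
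\end{theorem}

\begin{theorem}\label{thm:exception}
Let $n\geq2$. Then $(X+P(Y),Y)\in\cl{(2,n,2)}$ if and only if
\begin{enumerate}
\item $\deg P\leq n+2$; or
\item some translate $P(Y+c)$ is the sum of a polynomial of degree at most $2$ and an odd polynomial of degree at most $2n+1$.
\end{enumerate}
Consequently $\mu(2,n,2)=n+2$ for all $n\geq3$.
\end{theorem}

Thus Conjecture \ref{c:LPS} is false even for $k=1$. Moreover $\G_{(7)}$ meets $\cl{(2,4,2)}$ and has smaller dimension, but is not contained in it. This answers \cite[Question 2]{EL} in the negative.

Finally, the function $\mu$ governs all of Question \ref{q:main}.

\begin{theorem}\label{thm:reduction}
Let $k\geq1$. Then $\G_{(d_1,\ldots,d_k)}\subset\cl\be$ if and only if $\be$ is a concatenation of $k$ nonempty sequences $\be_1,\ldots,\be_k$ with $d_i\leq\mu(\be_i)$ for each $i$.
\end{theorem}

We do not compute the thresholds in Theorems \ref{thm:main} and \ref{thm:middle}. We also leave open whether the sequences $(2,n,2)$, $n\geq3$, are the only ones with $\mu(\be)<|\be|-1$.

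\subsection{A scaling criterion}

We produce triangular limits by magnifying a point at which the image of a line has high contact with a line. All families of polynomials below have bounded degree, and convergence is coefficientwise.

\begin{lemma}\label{lem:scaling}
Let $N\geq2$, and let $\theta_\eps=(A_\eps,B_\eps)\in\cl\be$ converge to an automorphism as $\eps\to0$. If $\eps^{-N}A_\eps(0,\eps Y)\to cP(c'Y)$ with $cc'\neq0$, then $(X+P(Y),Y)\in\cl\be$.
\end{lemma}

\begin{proof}
The automorphisms
$$\left(\eps^{-N}A_\eps(\eps^NX,\eps Y),\ \eps^{-1}\big(B_\eps(\eps^NX,\eps Y)-B_\eps(0,0)\big)\right)\in\cl\be$$
converge to a map $(aX+cP(c'Y),bY)$. They have the same Jacobians as the $\theta_\eps$, so $ab\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The \emph{trace} of $\sigma\in\G$ is the pair $(g(t),h(t))=\sigma(0,t)$. The polynomials $g'$ and $h'$ have no common zero. If $h$ has a simple zero at $0$, the trace locally parametrizes the graph $X=\Phi(Y)$, where $\Phi=g\circ h^{-1}$.

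Here is the plan. A triangular factor of degree $n$ removes the Taylor coefficients of $\Phi$ up to degree $n$. If $\Phi$ has $M$ singularities on its circle of convergence and we can vary their contributions independently, then for large $n$ we can also make the next $M-1$ coefficients vanish. (Balancing dominant terms to produce zeros is a classical device; compare \cite{BKW}.) In polydegree $\ff$ we achieve $M=|\ff|-1$, which suffices for a fixed $\ff$. To make the threshold independent of the length, we attach $\ff$ in short blocks. This requires one more singularity per block, and the parameter that controls it is the relative scale of consecutive blocks.

\subsection{Sheets and corners}

Let $\Delta$ be a disc or the upper half-plane $\IH$. A \emph{sheet} of a polynomial $h$ over $\Delta$ is a continuous map $\phi\colon\overline\Delta\to\IC$, holomorphic on $\Delta$, with $h\circ\phi=\mathrm{id}$. Its \emph{corners} are the critical points of $h$ in its image. Their critical values are distinct points of $\partial\Delta$. The \emph{order} of a critical point is the local degree of $h$ there, and \emph{simple} means of order $2$. If all critical values of $h$ are real, every inverse branch of $h$ on $\IH$ extends to a sheet. Fractional powers on $\overline\IH$ are principal values.

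\begin{lemma}\label{lem:deform}
Let $\phi$ be a sheet of $h$ over $\Delta$, and let $C\subset\overline\Delta$ be closed. Let $\tilde h$ be a sufficiently small perturbation of $h$, of the same degree if $C$ is unbounded. Suppose each corner in $\phi(C)$ continues to a critical point of $\tilde h$ of the same order, as is automatic for simple corners. Then $\phi$ deforms to an inverse branch of $\tilde h$ on a fixed neighborhood of $C$, slit from the perturbed critical values in the outward normal direction. The only critical points this branch reaches are the continued corners.
\end{lemma}

\begin{proof}
Near a point of $\phi(C)$ of local degree $\nu\geq1$, write $h=v+\chi^\nu$ and $\tilde h=\tilde v+\tilde\chi^\nu$, with $\chi$ a local coordinate and $\tilde\chi$ close to $\chi$. Then $\phi(s)=\chi^{-1}((s-v)^{1/\nu})$ for a suitable root, and this deforms to $\tilde\chi^{-1}((s-\tilde v)^{1/\nu})$. The same construction works at infinity when the degree is constant. Cover the closure of $C$ in the Riemann sphere by finitely many small discs of this kind, with the values of the corners away from the overlaps. The deformations agree on overlaps by uniqueness in the inverse function theorem.
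\end{proof}

We also need to split corners. For $\Delta=\IH$, say that a corner \emph{persists} under a perturbation if it continues to a critical point of the same order with real critical value.

\begin{lemma}\label{lem:glue}
Let $H_\xi\to H$ as $\xi\to0^+$, with constant degree, and let $\psi$ be a sheet of $H$ over $\IH$. Suppose that each corner $t_0$, with local expansion $\psi(s)=t_0+\gamma(s-v)^{1/\nu}+\cdots$, either persists or has the following property. For some $t_\xi\to t_0$ and some real $v_\xi\to v$, the polynomials
$$\xi^{-\nu}\big(H_\xi(t_\xi+\gamma\xi t)-v_\xi\big)$$
converge to a polynomial with a sheet $\phi$ over $\IH$, such that $\phi(s)\sim s^{1/\nu}$ at infinity and all corners of $\phi$ persist.

Then, for small $\xi$, the deformations of $\psi$ and of the sheets $\phi$ join to form a sheet of $H_\xi$ over $\IH$. Its corners are exactly the continuations of the persisting corners.
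\end{lemma}

\begin{proof}
At a corner of the second kind, normalize $t_\xi=v_\xi=0$ and $\gamma=1$. The coefficient of $t^j$ in $H_\xi$ is $O(\xi^{\nu-j})$ for $j<\nu$, tends to $1$ for $j=\nu$, and is bounded for $j>\nu$. Hence
$$H_\xi(t)=t^\nu\big(1+o(1)+O(\xi/|t|)+O(|t|)\big)\qquad(\xi\leq|t|\leq1).$$
Fix a large $T$, and let $\xi$ be small. By Rouch\'e's Theorem, for $s\in\overline\IH$ with $T\xi^\nu\leq|s|\leq1/T$, the equation $H_\xi(t)=s$ has exactly one solution, counted with multiplicity, satisfying $|ts^{-1/\nu}-1|<1/\nu$. Lemma \ref{lem:deform}, applied to $\phi$, gives an inverse branch for $|s|\leq T\xi^\nu$. Applied to $\psi$, it gives one outside the discs of radius $1/(2T)$ about the values of the corners of the second kind. On the arcs $|s|=T\xi^\nu$ and $|s|=1/T$ respectively, these branches satisfy the same inequality. So the pieces fit together.
\end{proof}

Call a holomorphic family of polynomials $h_u$ of constant degree \emph{framed} at $u_0$ if
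\begin{enumerate}
\item $h_{u_0}$ has a sheet over $\IH$ whose corners keep their orders as $u$ varies; and
\item the critical values at these corners form a system of local coordinates at $u_0$.
\end{enumerate}

\begin{lemma}\label{lem:add}
Let $h_u$ have degree $\nu$ and be framed at $0$. Let $h_{u,\zeta}$ be a holomorphic family with $h_{u,0}=h_u$ in which the corners keep their orders. Suppose that $\zeta^\nu h_{u,\zeta}(t/\zeta)$ extends holomorphically and with constant degree to $\zeta=0$, where it equals
\begin{equation}\label{eq:far}
c(u)\,t^\nu\big(1+c'(u)t^a\big)^b,\qquad cc'\neq0,\quad a\mid\nu,\quad b\geq1.
\end{equation}
Then $h_{u,\zeta}$ is framed at points with $\zeta\neq0$ arbitrarily close to $(0,0)$. The new sheet continues the old one and has one more corner, which is simple and tends to infinity as $\zeta\to0$.
\end{lemma}

\begin{proof}
Rescale $t$ so that the given sheet is asymptotic to $s^{1/\nu}$; then $c(0)=1$. Let $H$ be the polynomial \eqref{eq:far} at $u=0$. Since $a\mid\nu$, it has a single nonzero critical value, attained at simple critical points. Rescale $\zeta$ so that $c'(0)<0$ and this value is $1$. Then $H$ increases from $0$ to $1$ on an interval $[0,t^*]$ ending at a critical point. The sheet of $H$ asymptotic to $s^{1/\nu}$ at $0$ therefore has exactly the corners $0$ and $t^*$.

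Let $v^*(u,\zeta)$ be the critical value of $\zeta^\nu h_{u,\zeta}(t/\zeta)$ near $t^*$, and put $\xi=\zeta\,(v^*)^{-1/\nu}$. The corresponding critical value of $h_{u,\zeta}$ is $\xi^{-\nu}$. The old critical values and $\xi$ are local coordinates at $(0,0)$. Keep the former fixed, let $\xi\to0^+$, and apply Lemma \ref{lem:glue} to $H_\xi(t)=\xi^\nu h_{u,\zeta}(t/\xi)$.
\end{proof}

\subsection{An intermediate theorem}

Let $m=|\ff|-1$. An \emph{$M$-cornered family of type $\ff$} is a holomorphic family $\sigma_u\in\cl\ff$, for $u$ near $0\in\IC^m$, whose traces $(g_u,h_u)$ satisfy the following conditions:
\begin{enumerate}
\item $h_u(0)=0$ and $h_0''(0)\neq0$;
\item $h_0$ has a sheet over the unit disc sending $0$ to $0$, with exactly $M$ corners, all simple.
\end{enumerate}
We write $v_1(u),\ldots,v_M(u)$ for the corresponding critical values, $\omega_j=v_j(0)$, and $\Phi_u=g_u\circ h_u^{-1}$.

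By Lemma \ref{lem:deform}, $\Phi_u$ is holomorphic and uniformly bounded on a fixed disc of radius greater than $1$, slit radially from the $v_j$. Near $v_j$ it is a holomorphic function of $u$ and $(1-s/v_j)^{1/2}$. Let $a_j$ and $a_j'$ be the coefficients of $(1-s/v_j)^{1/2}$ and $(1-s/v_j)^{3/2}$. Then $a_j\neq0$, since $g_u'$ does not vanish at a corner. Put
$$A_j=-\frac{a_j}{2\sqrt\pi},\qquad\kappa_j=\frac38-\frac{3a_j'}{2a_j}.$$
Singularity analysis \cite[Section VI.5]{FS}, that is, pushing the Cauchy integral onto the slits, gives
\begin{equation}\label{eq:D1}
[s^k]\Phi_u=k^{-3/2}\sum_jA_jv_j^{-k}\exp\big(L_j(k)+O(k^{-4})\big),\qquad L_j(k)=\frac{\kappa_j}k+\frac{\kappa_j'}{k^2}+\frac{\kappa_j''}{k^3},
\end{equation}
as $k\to\infty$, with coefficients holomorphic in $u$. Likewise, if $E$ is holomorphic and bounded on $\frac12<|s|<2$, the Laurent coefficients of $E\Phi_u$ satisfy
\begin{equation}\label{eq:D2}
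[s^k](E\Phi_u)=k^{-3/2}\sum_jA_jv_j^{-k}\big(E(v_j)+O(\|E\|_\infty/k)\big)\qquad(k\geq1).
\end{equation}
The error terms are uniform in $u$, because the contours and the local expansions are.

\begin{theorem}\label{thm:corners}
Let $\ff$ be a nonempty sequence, and let $m=|\ff|-1$.
\begin{enumerate}
\item There is an $m$-cornered family of type $\ff$ for which $v_1,\ldots,v_m$ are local coordinates. If $\ff\neq(2)$, it can be chosen with $|\kappa_1(0)|$ arbitrarily large.
\item If $\ff$ has length at least $4$, there is an $(m+1)$-cornered family of type $\ff$ for which the $m+1$ linear forms
$$\ell_j(z,\lambda)=(d\log v_j)_0(z)+\lambda\omega_j$$
on $\IC^m\times\IC$ are independent.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the first part]
A \emph{chain of type} $\ff=(f_1,\ldots,f_l)$ is a sequence with $x_0=X$, with $x_1$ a nonconstant affine function of $Y$, and with
$$x_{i+1}=p_i(x_i)+c_ix_{i-1},\qquad\deg p_i=f_i,\quad c_i\neq0.$$
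It defines $\sigma=(x_l,x_{l+1})\in\G_\ff$. We deform chains by two moves. In each, $\eps=\zeta^a$, and $\sigma$ depends holomorphically on $\zeta$ and is unchanged at $\zeta=0$.

\emph{Raising an entry.} Add $\eps x_i^{f_i+1}$ to $p_i(x_i)$, where $a=\deg x_i(0,t)$. For $j>i$, let $n_j$ be the original degree of $x_j(0,t)$. By induction on $j$, $\zeta^{n_j}x_j(0,t/\zeta)$ is a polynomial in $\zeta$ whose value at $0$ is a nonzero multiple of $t^{n_j}(1+c't^a)^{f_{i+1}\cdots f_{j-1}}$, with $c'\neq0$. So \eqref{eq:far} holds.

\emph{Splitting a final entry $3$ into $(2,2)$.} This is the degeneration given by Nagata's automorphism; compare \cite[Example 1]{LPS}. Write $(x,y)=(x_{l-1},x_l)$ and $x_{l+1}=cx+by^3+p(y)$ with $\deg p\leq2$. Let $a=\deg y(0,t)$ and $w=y^2-2\eps cx/b$. Replace $x_{l+1}$ by the two terms $z=y+\eps w$ and
$$p(z)-\frac b{2\eps^2}(z-\eps z^2-y)=cx+b\left(yw+\frac\eps2w^2\right)+p(z).$$
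For small $\eps\neq0$ this is a chain whose type ends in $(2,2)$. The right side shows that \eqref{eq:far} holds, in the form $c(u)t^{3a}(1+c'(u)t^a)$.

Let $q(t)=3t^2-2t^3$. Its critical values are real, and it has a sheet mapping $[0,1]$ onto $[0,1]$, with corners $0$ and $1$. This sheet takes values in $\overline\IH$, so it is asymptotic to $e^{\ii\pi/3}(s/2)^{1/3}$. Thus
\begin{equation}\label{eq:cubic}
\big(Y,\ w_0+(w_1-w_0)(X+q(Y))\big)
\end{equation}
is a family of type $(3)$ whose polynomials $h$ are framed at $(w_0,w_1)=(0,1)$. Every $\ff\neq(2)$ is reached from $(3)$ by our moves: in length at least two, first reach $(2,\ldots,2)$ and then raise entries. Each move increases $|\ff|$ by one. So Lemma \ref{lem:add} gives a framed family of type $\ff$ with $m$ simple corners. For $\ff=(2)$, take $(Y,X+Y^2+u)$.

Now let $T$ be large, and move the critical values slightly so that they lie on the circle $|s-\ii T|=T$. The closed disc it bounds meets the downward slits only at their endpoints. Hence Lemma \ref{lem:deform} gives a sheet over this disc with the same corners. The image of the center tends to infinity with $T$, so $h''$ does not vanish there. An affine change of $s$ and a translation of $t$, depending on $u$, give an $m$-cornered family.

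At the corner $0$, the inverse of $q$ is $x+\frac13x^2+\frac5{18}x^3+\cdots$ with $x=(s/3)^{1/2}$. Our perturbations are arbitrarily small. So for $\ff\neq(2)$, in the half-plane coordinate, the ratio of the coefficients of $(s-v_1)^{3/2}$ and $(s-v_1)^{1/2}$ in $\Phi$ stays bounded away from $0$ as $T\to\infty$. Since $a_1'/a_1$ is this ratio multiplied by $\ii T-v_1$, we get $|\kappa_1|\to\infty$.
\end{proof}

\begin{proof}[Proof of the second part]
We build a composite polynomial with two corners of order $4$. Using only three new parameters, we then split each of them into three simple corners.

\smallskip\noindent\emph{Step 1: quartics with three corners.}
The quartic
$$k_z(t)=\frac{12}{2z-1}\int_0^tx(x-1)(x-z)\,dx$$
has critical points $0,z,1$ with values $0,y,1$, where
$$y=\frac{z^3(2-z)}{2z-1},\qquad1-y=\frac{(z-1)^3(z+1)}{2z-1},\qquad\frac{dy}{dz}=-\frac{6z^2(z-1)^2}{(2z-1)^2}.$$
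Let $z(y)$, for $0<y<1$, be the solution that leaves $0$ in the direction $e^{-\ii\pi/3}$. Near an unramified real point the solution is real, so this path neither meets the real axis nor ends at $-1$. It therefore runs from $0$ to $1$ in the lower half-plane.

As $y\to0$, we have $k_z\to4t^3-3t^4$ and $|z|^{-3}k_z(|z|t)\to2q(e^{\ii\pi/3}t)$. The first limit has a sheet mapping $[0,1]$ onto $[0,1]$. The second has a sheet with two corners that is asymptotic to $(s/4)^{1/3}$. By Lemma \ref{lem:glue}, $k_z$ has a sheet $\phi_y$ with corners $0,z,1$ for small $y$. All critical values are real, so by Lemma \ref{lem:deform} the sheet continues, with these corners, to all $y\in(0,1)$.

Write $\phi_y(s)\sim\gamma s^{1/4}$ at infinity, so that $\gamma^4=(2z-1)/3$. Then
$$K_y(t):=k_z\left(\tfrac{1+z}3+\gamma t\right)=t^4+\alpha(y)t^2+\beta(y)t+\text{const},\qquad\beta(y)=\tfrac49\gamma(1+z)(2-z).$$
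The sheet of $K_y$ asymptotic to $s^{1/4}$ has three corners. Along the path, $\arg(2z-1)$ has total change $\pi$, while $\arg(1+z)$ and $\arg(2-z)$ have total change $0$. Hence
\begin{equation}\label{eq:range}
\text{the values of the real-analytic function $\arg\beta(y)$ cover an open interval of length $\pi/4$.}
\end{equation}

\smallskip\noindent\emph{Step 2: a composite family.}
Write $\ff=(\ff',\ff'')$ with $\ff'$ of length $2$. Put $m'=|\ff'|-1$ and $m''=|\ff''|-1\geq3$. We consider pairs of chains $\sigma',\sigma''$ depending on separate parameters $u',u''$. Let $(g,h)$ be the trace of $\sigma'$, and write the second component of $\sigma''$ as $Q(Y)+XQ_1(Y)+O(X^2)$. We require that $Q$ have simple critical points at $0$ and $1$, and that $h$ have simple critical points $t_0,t_1$ with $h(t_i)=i$. Then $t_0$ and $t_1$ are critical points of $Q\circ h$ of order $4$, with values $w_i=Q(i)$. When they are corners of a sheet, with expansions $t_i+\gamma_i(s-w_i)^{1/4}+\cdots$, put
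$$B_i=\gamma_i\,g'(t_i)\,Q_1(i).$$
These numbers are nonzero because $\sigma'$ and $\sigma''$ have nonzero Jacobians.

Start with $\sigma''$ as in \eqref{eq:cubic}, and with $h=k_z$ and $g=(t-\frac{1+z}3)^2$. Since $\beta\neq0$, this pair $(g,h)$ is the trace of a chain of type $(2,2)$. The composite of $\phi_y$ with the sheet of $q$ is a sheet of $q\circ k_z$ with corners $t_0=0$, $z$ and $t_1=1$. The family $Q\circ h$, with parameters $z,w_0,w_1$, is framed.

As $y\to0$, the construction of $\phi_y$ shows that its boundary leaves $0$ in a direction tending to $e^{-\ii\pi/3}$, and arrives at $1$ in a direction tending to $1$. Since $\arg(s-1)^{1/4}=\pi/4$ for $s<1$, we obtain $\arg\gamma_0\to-\pi/3$ and $\arg\gamma_1\to3\pi/4$. Also $g'(1)/g'(0)\to-2$, and $Q_1$ is constant. Therefore
$$\arg(B_1/B_0)\to\frac{3\pi}4+\frac\pi3-\pi=\frac\pi{12}.$$
Fix $y$ so small that
\begin{equation}\label{eq:phase}
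|\arg(B_1/B_0)|<\pi/4.
\end{equation}

Now apply the two moves to $\sigma'$ and $\sigma''$ until their types are $\ff'$ and $\ff''$. After each move, restore $h(t_i)=i$ by an affine change of the second component of $\sigma'$, or restore $Q'(i)=0$ by an affine change of the variable $Y$ of $\sigma''$. The two corners of order $4$ then keep their order. The composite satisfies \eqref{eq:far}; for a move on $\sigma''$, replace $\zeta$ by $\zeta^{\deg h}$ to see this. Lemma \ref{lem:add} yields a framed family $Q\circ h$ that still satisfies \eqref{eq:phase}.

This family has $m'+m''-2=m-3$ corners, whose values we denote by $w=(w_0,w_1,\ldots)$. Of these corners, $m''$ lie over critical points of $Q$, and their values are coordinates for $u''$. The other $m'-2$ are critical points of $h$ alone, and their values $x_1,\ldots,x_{m'-2}$ under $h$ are coordinates for $u'$. The family $\sigma''$ is stable under affine changes of its second component close to the identity, since this holds for \eqref{eq:cubic} and is preserved by both moves.

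\smallskip\noindent\emph{Step 3: a nonvanishing statement.}
Put $\Lambda=(B_1/B_0)^4$ and $\V=\sum_jw_j^2\,\partial/\partial w_j$. We claim that for general $w$,
\begin{equation}\label{eq:nontangent}
\V\log\Lambda\neq6(w_1-w_0).
\end{equation}
Since $\gamma_i^{-4}=\frac18Q''(i)h''(t_i)^2$, we have $\Lambda=\Lambda_1(u')\Lambda_2(u'')$, where
$$\Lambda_1=\frac{g'(t_1)^4\,h''(t_0)^2}{g'(t_0)^4\,h''(t_1)^2}.$$
In the starting family, $\Lambda_1=z^2(2-z)^4(1-z)^{-2}(1+z)^{-4}$ is not constant. By the identity theorem it remains nonconstant after each move.

For a rational function $\eta$, let $D_\eta=\sum_j\eta(x_j)\,\partial/\partial x_j$. In the coordinates $(x,u'')$ we have $\V=\V''+D_{\eta_Q}$, where $\V''$ is a vector field in $u''$ alone. The relation $\V(Q(x_j))=Q(x_j)^2$ gives
$$\eta_Q=\frac{Q^2-\V''Q}{Q'}=\frac{Q^2}{Q'}+O(x)\qquad(x\to\infty).$$
Suppose the claim is false. Then $D_{\eta_Q}\log\Lambda_1$ is independent of $x$ for every $Q$ in the family.

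If $\eta_{\tilde Q}=c\,\eta_Q+O(x)$, then taking reciprocals and integrating gives $1/\tilde Q=1/(cQ)+O(x^{-2\deg Q})$, so $\tilde Q-cQ$ is constant. At least three critical values of $Q$ vary independently, so some two members of the family are not related in this way. The span of the $\eta_Q$ therefore contains functions $\eta_1,\eta_2$ of degrees $d_1>d_2\geq2$ at infinity. Regard them as vector fields on the line. The brackets $(\operatorname{ad}\eta_2)^k\eta_1$, for $k\geq1$, have degrees $d_1+k(d_2-1)$, so they are linearly independent. The corresponding operators $D_\eta$ therefore span the tangent space at a general $x$. All of them annihilate $\log\Lambda_1$, so $\Lambda_1$ is constant. This contradiction proves the claim.

After moving the base point slightly within the real values of $w$, we may assume that \eqref{eq:phase} and \eqref{eq:nontangent} both hold there.

\smallskip\noindent\emph{Step 4: splitting the two corners.}
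Rescaling the first component of $\sigma'$ multiplies $B_0$ and $B_1$ by a common constant. By \eqref{eq:range} and \eqref{eq:phase}, we can thus arrange that at the base point
$$B_i=r_i^{3/4}\beta(y_i^*),\qquad r_i>0,\quad y_i^*\in(0,1),\quad(\arg\beta)'(y_1^*)\neq0.$$
Consider the $m$-parameter family
$$\sigma=\sigma''\circ\big(\eps^3X,\ Y+\eps^2(b_0(1-Y)+b_1Y)\big)\circ\sigma',$$
which lies in $\cl\ff$ for small $\eps\neq0$. The second component $H$ of $\sigma(0,t)$ has constant degree and equals $Q\circ h$ at $\eps=0$. Taylor expansion gives
$$H(t_i+\eps\gamma_it)=H(t_i)+\eps^4\big(t^4+\alpha_it^2+B_it+O(\eps)\big),$$
where $\alpha_i$ is $b_i$ times a nonzero factor. Choose the base values of the $b_i$ so that $\alpha_i=r_i^{1/2}\alpha(y_i^*)$. The quartic on the right is then $r_iK_{y_i^*}(r_i^{-1/4}t)$, up to an additive constant.

Thus $t_i$ splits into three simple critical points, and we have $m+1$ critical points to follow. Write the three values near $t_i$ as
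$$w_i,\qquad w_i+y_i\rho_i,\qquad w_i+\rho_i,$$
and keep the names $w_j$ for the others. The functions $y_i$ and $\rho_i/\eps^4$ are holomorphic at the base point, with values $y_i^*$ and $r_i$. Put $\xi=\eps(\rho_0/\eps^4)^{1/4}$. On $\eps=0$ we have $\alpha_i=\alpha(y_i)(B_i/\beta(y_i))^{2/3}$, so $(w,y_0,y_1,\xi)$ are local coordinates. The $m+1$ critical values describe a smooth hypersurface
\begin{equation}\label{eq:hyper}
\rho_0=\xi^4,\qquad\frac{\rho_1}{\rho_0}=F(w,y_0,y_1,\xi),\qquad\text{where}\quad F^3\big|_{\xi=0}=\Lambda(w)\frac{\beta(y_0)^4}{\beta(y_1)^4}.
\end{equation}

At the base point, $F>0$ and $\arg F$ has nonzero derivative in the real direction $y_1$. Keep $w$ and $y_0$ at their base values. For small $\xi>0$, the implicit function theorem gives a real $y_1$ near $y_1^*$ with $F>0$. At this point all $m+1$ values are real, and the hypersurface is transverse to $\IR^{m+1}$ as a real manifold. By Lemma \ref{lem:glue}, $H$ has a sheet over $\IH$ with exactly these $m+1$ simple corners.

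Extend $\V$ to the vector field on $\IC^{m+1}$ that moves each of the $m+1$ values $v$ with velocity $v^2$. Then $\V\log\rho_i=2w_i+\rho_i$, while $\V y_i$ and $\V\xi$ are $O(\xi)$. Hence
$$\V\big(\log(\rho_1/\rho_0)-\log F\big)=2(w_1-w_0)-\tfrac13\V\log\Lambda+O(\xi).$$
By \eqref{eq:nontangent}, $\V$ is not tangent to the hypersurface \eqref{eq:hyper} at our point if $\xi$ is small. Fix such a $\xi$.

By transversality, a small change of the parameters puts all $m+1$ values on a large circle $|s-\ii T|=T$. We then pass to the unit disc as in the first part. The vector fields with velocities $1$ and $v$ are tangent to the hypersurface, by the last remark of Step 2. So the affine change of $s$ preserves the fact that $(v_j^2)_j$ is not a tangent vector. Dividing the $j$th coordinate by $\omega_j$, we see that this is the independence of the $\ell_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

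Let $\M_N(R)$ be the open set of monic polynomials of degree $N\geq2$ with all roots in $|Y|<R$. We say that $\be$ satisfies $T(N,R)$ if there are automorphisms $\theta_P\in\cl\be$ and holomorphic functions $\varphi_P$ on $|Y|<R$, both depending holomorphically on $P\in\M_N(R)$, such that $|\varphi_P|\leq1/R$ and the first component of $\theta_P$ vanishes on the graph
$$X=P(Y)\exp\big(Y+\varphi_P(Y)\big),\qquad|Y|<R.$$

\begin{lemma}\label{lem:T}
If $\be$ satisfies $T(N,R)$, then $\mu(\be)\geq N$.
\end{lemma}

\begin{proof}
A component of an automorphism has nowhere vanishing differential. So near the origin, and for $P$ near $Y^N$, the first component of $\theta_P$ is $X-Pe^{Y+\varphi_P}$ times a nonvanishing holomorphic function of $(X,Y,P)$. Given any monic $P$ of degree $N$, apply Lemma \ref{lem:scaling} to $\theta_{P_\eps}$, where $P_\eps(Y)=\eps^NP(Y/\eps)$.
\end{proof}

In the next lemma the same $R$ appears in the hypothesis and the conclusion, so errors do not accumulate when it is iterated.

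\begin{lemma}\label{lem:step}
Let $\ff$ be nonempty. There are constants $R_0(\ff)$ and $n_1(\ff,R)$ such that the following hold for $R\geq R_0(\ff)$ and $n\geq n_1(\ff,R)$.
\begin{enumerate}
\item The sequence $(\ff,n)$ satisfies $T(n+|\ff|-1,R)$.
\item If $\ff$ has length at least $4$ and $\be$ is any sequence satisfying $T(n,R)$, then $(\ff,\be)$ satisfies $T(n+|\ff|,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the second part, and indicate the changes for the first at the end. Take the family $\sigma_u$ from the second part of Theorem \ref{thm:corners}. It has $M=|\ff|$ corners; put $N=n+M$. Constants called $C$ or $\delta$ depend only on $\ff$. The symbols $o$ and $O$ refer to $n\to\infty$ with $\ff$ and $R$ fixed. They are uniform in all other data, including $\be$.

\smallskip\noindent\emph{Step 1: interpolation.}
Let $S\in\M_N(R)$, let $Y_0$ be the mean of its roots, and put $\varkappa=Nh_0''(0)/(2h_0'(0))$. Write the roots as $Y_0+\varkappa t_i$. Then $t_i=O(1/n)$ and $\sum t_i=0$, so
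$$\Pi(s):=\prod_{i=1}^N\big(s-h_u(t_i)\big)=s^N\big(1+O(1/n)\big)\qquad(|s|\geq\tfrac12).$$
The unknowns are a pair $(z,\lambda)$ in a bounded subset of $\IC^m\times\IC$, and a holomorphic function $\varphi$ on $|s|<2$ with $\|\varphi\|_\infty<1$. Put $u=z/n$, and divide by $\Pi$:
\begin{equation}\label{eq:division}
e^{-\lambda s-\varphi(s)}\Phi_u(s)=\Pi(s)U(s)+I(s),
\end{equation}
where $U$ is holomorphic and $I$ is a polynomial of degree less than $N$. Let $c_k$ be the Laurent coefficients, on $|s|=\frac34$, of the left side multiplied by $s^N/\Pi$. Then
\begin{equation}\label{eq:UI}
U=\sum_{k\geq N}c_ks^{k-N},\qquad\qquad\frac I\Pi=\sum_{k<N}c_ks^{k-N}\quad(|s|>\tfrac12).
\end{equation}
By \eqref{eq:D2}, for $0\leq i\leq M$,
\begin{equation}\label{eq:ck}
n^{3/2}c_{n+i}=\sum_{j=1}^MA_j(0)\,\omega_j^{-n-i}\exp\big(-\ell_j(z,\lambda)-\varphi(\omega_j)\big)+o(1).
\end{equation}

Let $b_1,\ldots,b_M$ solve $\sum b_j=1$ and $\sum b_j\omega_j^{-i}=0$ for $0<i<M$. By the Vandermonde determinant, no $b_j$ is zero, and $\sum b_j\omega_j^{-M}\neq0$. The equations
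$$A_j(0)\,\omega_j^{-n}e^{-\ell_j(z,\lambda)}=b_j$$
prescribe each $\ell_j$ modulo $2\pi\ii$, with real part independent of $n$. So they have solutions $(z_n,\lambda_n)$ bounded independently of $n$. The periods of this system span $\IC^M$, so after adding a fixed period we may assume $|\lambda_n|\geq2$.

At $\varphi=0$, the main term of \eqref{eq:ck} for $0\leq i<M$ is a fixed function of $(z-z_n,\lambda-\lambda_n)$, with invertible derivative at the origin. Hence there is $\delta>0$ such that, for $\|\varphi\|_\infty<\delta$ and large $n$, the system
$$c_n=n^{-3/2},\qquad c_{n+1}=\cdots=c_{N-1}=0$$
has a unique solution in a fixed small ball about $(z_n,\lambda_n)$. This solution is holomorphic in $(S,\varphi)$. It satisfies $1\leq|\lambda|\leq C$ and $|c_N|\geq n^{-3/2}/C$. By \eqref{eq:UI}, $I$ has degree exactly $n$.

We have $|c_k|\leq Ck^{-3/2}e^{Ck/n}$ for $k\geq1$ by \eqref{eq:D2}, and $|c_k|\leq C$ for $k\leq0$ by Cauchy's estimate. It follows that $|c_k/c_n|\leq C(1+n-k)^{3/2}$ for all $k\leq n$. So the term $k=n$ dominates the series for $I/\Pi$ once $|s|$ exceeds a constant, and all roots of $I$ have modulus at most $C$. The same bounds give $U(s)=c_N(1+O(s))$ on $|s|\leq\frac12$.

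\smallskip\noindent\emph{Step 2: choosing $\varphi$.}
Write $I(s)=cP(\lambda s)$ with $P$ monic. We can choose $R_0$, depending only on $\ff$, so that $R\geq R_0$ implies $P\in\M_n(R)$, $3|\lambda|<R$ and $1/R<\delta/4$. Then
$$\varphi\longmapsto\varphi_P(\lambda s)$$
is a holomorphic map from the ball of radius $\delta$ to the ball of radius $\delta/4$, in the Banach space of bounded holomorphic functions on $|s|<2$. By Cauchy's estimate, it contracts the closed ball of radius $\delta/4$ by a factor of at most $1/3$. Its fixed point depends holomorphically on $S$, and we take this for $\varphi$.

Put $\theta=\theta_P\circ(X/c,\lambda Y)\in\cl\be$. By \eqref{eq:division}, the first component of $\theta$ vanishes on the graph
\begin{equation}\label{eq:graph}
X=\Phi_u(s)+G(s),\qquad G=-\Pi\,U\,e^{\lambda s+\varphi}.
\end{equation}

\smallskip\noindent\emph{Step 3: the new graph.}
Write $\sigma_u=(\sigma_1,\sigma_2)$, in variables $(X,t)$. On a fixed bidisc about the origin, $\sigma_1-\Phi_u(\sigma_2)=XV(X,t)$, with $V$ and $1/V$ holomorphic and uniformly bounded. Since $G\to0$ uniformly on $|s|\leq\frac12$, we also have $G(\sigma_2)=G(h_u(t))+X\cdot o(1)$ there. So the inverse image of \eqref{eq:graph} under $\sigma_u$ has the equation
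$$X\big(V(X,t)+o(1)\big)=G(h_u(t)).$$
Near the origin it is a graph $X=\tilde F(t)$, depending holomorphically on $S$. For $t=O(1/n)$ we have $\tilde F(t)=G(h_u(t))/(V(0,0)+o(1))$, and
$$h_u(t)-h_u(t_i)=h_u'(0)(t-t_i)\exp\left(\frac\varkappa N(t+t_i)+O(n^{-2})\right).$$
Multiply these $N$ formulas, use $\sum t_i=0$, and substitute $Y=Y_0+\varkappa t$. For $|Y|<R$ we obtain
$$\tilde F(t)=c_S\,S(Y)\exp\big(Y+\tilde\varphi_S(Y)\big),\qquad c_S\neq0,\quad\tilde\varphi_S(0)=0,\quad\tilde\varphi_S=o(1),$$
with $c_S$ and $\tilde\varphi_S$ holomorphic in $S$. For large $n$, the automorphisms
$$\theta\circ\sigma_u\circ\big(c_SX,(Y-Y_0)/\varkappa\big)\in\cl{(\ff,\be)}$$
therefore establish $T(N,R)$.

For the first part, use the family from the first part of Theorem \ref{thm:corners}, so that $M=|\ff|-1$. Put $\lambda=0$ and $\varphi=0$ throughout, and replace Step 2 by the choice $\theta=(X-I(Y),Y)\in\G_{(n)}$.
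\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many sequences of length at most $4$ with entries at most $K$. Choose $R$, and then $n_0(K)$, so that Lemma \ref{lem:step} applies to all of them. Write $\ff=(\ff_j,\ldots,\ff_1,\ff_0)$, where $\ff_0$ has length between $1$ and $4$ and the other blocks have length $4$. Apply the first part of Lemma \ref{lem:step} to $\ff_0$, and the second part successively to $\ff_1,\ldots,\ff_j$. This shows that $(\ff,n)$ satisfies $T(n+|\ff|-1,R)$. Lemma \ref{lem:T} and \eqref{eq:basic} complete the proof.
\end{proof}

\section{Applications to other polydegrees}\label{sec:applications}

In this section we prove Theorem \ref{thm:middle} and Corollary \ref{cor:all}. Both proofs use the following local criterion, in which $\tilde\ff$ may be empty, with $\G_\emptyset=\A$.

\begin{lemma}\label{lem:isolated}
Let $\sigma_u\in\cl\ff$ and $\tilde\sigma_u^{-1}\in\cl{\tilde\ff}$ depend holomorphically on $u$ near $u_0\in\IC^k$. Suppose that the second components of the traces of $\sigma_u$ and $\tilde\sigma_u$ have simple zeros at $0$, and write $\Phi_u-\tilde\Phi_u=\sum c_j(u)s^j$. If $u_0$ is an isolated common zero of $c_{n+1},\ldots,c_{n+k}$ and $c_{n+k+1}(u_0)\neq0$, then $\mu(\ff,n,\tilde\ff)\geq n+k+1$.
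\end{lemma}

\begin{proof}
Let $N=n+k+1$, and let $P$ be monic of degree $N$. The map $(c_{n+1},\ldots,c_{n+k})$ is open at its isolated zero $u_0$. So there are $u=u_\eps\to u_0$ and convergent polynomials $r_\eps$ of degree at most $n$ such that
$$F_\eps:=\Phi_u-\tilde\Phi_u-r_\eps\equiv c_N(u_0)\,\eps^NP(s/\eps)\pmod{s^N}.$$
Then $\eps^{-N}F_\eps(\eps s)\to c_N(u_0)P(s)$. Locally, the first component of $\tilde\sigma_u^{-1}$ is $X-\tilde\Phi_u(Y)$ times a nonvanishing holomorphic function. Hence, on $X=0$, the first component of $\tilde\sigma_u^{-1}\circ(X-r_\eps(Y),Y)\circ\sigma_u$ is $F_\eps(h_u(t))$ times a function with a nonvanishing limit. Apply Lemma \ref{lem:scaling}.
\end{proof}

\subsection{A large entry in the middle}

Here the additional term comes from letting a singularity of $\Phi$ almost cancel a singularity of $\tilde\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:middle}]
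Put $m=|\ff|-1$ and $\tilde m=|\tilde\ff|-1$. Take families from the first part of Theorem \ref{thm:corners} for $\ff$ and for the reverse of $\tilde\ff$, and mark the data of the second with tildes. By hypothesis we can arrange $\kappa_1(0)\neq\tilde\kappa_1(0)$. Rotate so that $\omega_1=\tilde\omega_1=1$. Move the other critical values slightly along the circle so that they are all distinct.

We consider $\Phi-c\tilde\Phi=\sum c_ks^k$, where the constant $c\neq0$ is absorbed in the first component of $\tilde\sigma$. We specify $c$ and the critical values in terms of $m+\tilde m$ parameters $y_0,y_1,z_j,\tilde z_j$, with $j\geq2$. Put $v_1=1$ and
$$v_j=\omega_j\exp\left(\frac{3\log n-z_j-\ii\operatorname{Arg}(\omega_j^n)}n\right),\qquad\text{so that}\quad v_j^{-n}=n^{-3}e^{z_j}\quad(j\geq2).$$
Define $\tilde v_j$ for $j\geq2$ in the same way. With the notation of \eqref{eq:D1}, let $D(k)=\tilde L_1(k)-L_1(k)$, and let $D_0(k)$ be the same function evaluated at $\tilde v_1=1$. Define $\tilde v_1$ and then $c$ by
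$$\log\tilde v_1=D_0'(n)+y_1n^{-3},\qquad c\,\tilde A_1\tilde v_1^{-n}e^{D(n)}=A_1e^{-y_0n^{-3}}.$$
Then $\tilde v_1=1+O(n^{-2})$. Hence $D'(n)=D_0'(n)+O(n^{-4})$, and $c$ tends to a nonzero limit $c_\infty$. For bounded $i$, the ratio of the terms with $j=1$ in $[s^{n+i}]c\tilde\Phi$ and $[s^{n+i}]\Phi$ is
$$\exp\Big(-n^{-3}\big(y_0+y_1i+(\kappa_1-\tilde\kappa_1)i^2\big)+O(n^{-4})\Big).$$
So, locally uniformly in the parameters, $n^{9/2}c_{n+i}$ converges to
$$W_i=A_1\big(y_0+y_1i+(\kappa_1-\tilde\kappa_1)i^2\big)+\sum_{j=2}^mA_je^{z_j}\omega_j^{-i}-c_\infty\sum_{j=2}^{\tilde m}\tilde A_je^{\tilde z_j}\tilde\omega_j^{-i},$$
where the coefficients are now evaluated at the base points.

Put $k=m+\tilde m$. The sequences $1,i,\omega_j^{-i},\tilde\omega_j^{-i}$ form a basis of solutions of a linear recurrence of order $k$. So there is a unique choice of their coefficients for which $W_1=\cdots=W_k=0$. The resulting sequence $W$ is nonzero, because of its term in $i^2$, and satisfies a recurrence of order $k+1$. Hence $W_{k+1}\neq0$. If the coefficient of some $\omega_j^{-i}$ or $\tilde\omega_j^{-i}$ were zero, $W$ would satisfy a recurrence of order $k$ and would vanish. So this choice is attained at some value of the parameters, and the Jacobian of $(W_1,\ldots,W_k)$ is nonzero there.

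For large $n$, the functions $c_{n+1},\ldots,c_{n+k}$ therefore have a nondegenerate common zero nearby, at which $c_{n+k+1}\neq0$. Lemma \ref{lem:isolated} and \eqref{eq:basic} give the theorem.
\end{proof}

\subsection{Arbitrary polydegrees}

To handle entries greater than $K$ we need the case of length two, and we include a proof. It rests on Fatou's theorem \cite[Section 10]{Milnor}: a polynomial $t+ct^{\nu+1}+\cdots$ with $c\neq0$ has $\nu$ disjoint forward invariant immediate basins at $0$, and each contains a critical point.

\begin{lemma}\label{lem:two}
For all $a,n\geq2$, we have $\mu(a,n)=a+n-1$.
\end{lemma}

\begin{proof}
Let $h_u=t+u_1t^2+\cdots+u_{a-1}t^a$, and write $h_u^{-1}=\sum c_j(u)s^j$. Suppose $c_{n+1}=\cdots=c_{n+a-1}=0$ at some $u\neq0$. If $r$ is the truncation of $h_u^{-1}$ in degree $n$, then $r\circ h_u=t+O(t^{n+a})$ is a nonlinear polynomial. It has at least $n+a-1$ immediate basins, each containing a critical value. This is impossible, since $r\circ h_u$ has at most $(n-1)+(a-1)$ critical values.

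The $c_j$ are weighted homogeneous. It follows that $c_{n+1}=\cdots=c_{n+a-2}=0$ defines a curve on which $c_{n+a-1}$ vanishes only at the origin. Restrict $u$ to a general hyperplane through another point of this curve. Now apply Lemma \ref{lem:isolated} with $\sigma_u=(Y,X+h_u(Y))$ and $\tilde\sigma_u=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Write $n_0=n_0(K)$. By Lemma \ref{lem:two} and \eqref{eq:basic}, a sequence of length $l$ satisfies $\mu(\be)\geq|\be|-l+1>l$. This proves the bound when $l\leq n_0$.

Otherwise let $\be_0$ consist of the last $n_0$ entries, so that $\mu(\be_0)\geq|\be_0|-n_0+1>n_0$. Cut the rest of $\be$ into single entries greater than $K$ and maximal runs of entries at most $K$. There are at most $2r+1$ blocks. Attach them to $\be_0$ one at a time. By \eqref{eq:basic}, together with Lemma \ref{lem:two} or Theorem \ref{thm:main}, attaching a block $\ff$ increases $\mu$ by at least $|\ff|-1$. This gives the bound. The statement about the limit follows because $r\leq|\be|/K$ and $K$ is arbitrary.
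\end{proof}

\section{Obstructions to containment}\label{sec:obstructions}

This section follows Furter's valuative method. Let $\OO=\IC[[Z]]$, and let a bar denote reduction modulo $Z$. His Valuation Criterion \cite[Corollary 1.1]{F09} says that $\theta\in\G$ lies in $\cl\be$ if and only if $\theta=\overline\Theta$ for some automorphism $\Theta$ of polydegree $\be$ over $\IC((Z))$ with coefficients in $\OO$. We also use the overring principle \cite[Lemma 1.1.8]{vdE}: an automorphism over $\IC((Z))$ with coefficients in $\OO$ and Jacobian in $\OO^*$ is an automorphism over $\OO$.

\subsection{Reduction to triangular limits}

Let $\theta\in\cl\be$, and take $\Theta$ as above. The Bruhat decomposition of the affine factors of $\Theta$ gives polynomials $x_0,\ldots,x_{l+1}$ over $\IC((Z))$ such that
$$x_{i+1}=p_i(x_i)+c_ix_{i-1},\qquad\deg p_i=e_i,\quad c_i\neq0,$$
and such that $(x_0,x_1)$ and $(x_l,x_{l+1})\circ\Theta^{-1}$ are affine. We may replace each $x_i$ by a nonconstant affine function of itself, add a multiple of $x_1$ to $x_0$, and add a multiple of $x_l$ to $x_{l+1}$. So we may assume that every $x_i$ lies in $\OO[X,Y]$, has no constant term, and has nonzero reduction. Since a primitive vector of $\OO^2$ extends to a basis, we may also assume that the two affine maps are invertible over $\OO$.

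Call $i$ a \emph{cut} if the Jacobian of $(x_i,x_{i+1})$, an element of $\OO$, is a unit. In that case $(x_i,x_{i+1})$ is an automorphism over $\OO$. Both $0$ and $l$ are cuts. If $i<j$ are consecutive cuts, then
$$\rho=(\bar x_j,\bar x_{j+1})\circ(\bar x_i,\bar x_{i+1})^{-1}\in\cl{(e_{i+1},\ldots,e_j)}$$
by the Valuation Criterion. Consecutive members of $\bar x_{i+1},\ldots,\bar x_j$ are nonconstant with zero Jacobian, so they are algebraically dependent. Since $\bar x_{i+1}$ is a coordinate, it follows that $\bar x_j\in\IC[\bar x_{i+1}]$. Hence $\rho\in\A\B$. We have shown that
\begin{equation}\label{eq:factor}
\theta=\rho_q\cdots\rho_1,\qquad\rho_j\in\A\B\A\cap\cl{\ff_j},
\end{equation}
where $\be=(\ff_1,\ldots,\ff_q)$ is the division of $\be$ at the cuts.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Sufficiency follows from $\cl\be\cdot\cl\ff\subset\cl{(\ff,\be)}$. For necessity, choose a triangular $\tau_i$ of degree $d_i$ that lies in no $\cl\ff$ for which $\ff$ is a block of consecutive entries of $\be$ with $\mu(\ff)<d_i$. This excludes finitely many proper closed subsets of an irreducible variety, so it is possible. Let $\theta=\alpha_k\tau_k\cdots\tau_1\alpha_0$ be a reduced product, and factor it as in \eqref{eq:factor}.

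In the Bass--Serre tree of $\G$, the vertices $\A\rho_j\cdots\rho_1$, for $0\leq j\leq q$, are the vertices of type $\A$ on a walk from $\A$ to $\A\theta$. Such a walk visits all vertices of the geodesic, and its first visits occur in order. So there are $0=j_0<\cdots<j_k=q$ with $\A\rho_{j_i}\cdots\rho_1=\A\tau_i\cdots\tau_1\alpha_0$. Let $\be_i$ be the concatenation of the $\ff_j$ with $j_{i-1}<j\leq j_i$. Then $\tau_i\in\cl{\be_i}$, and our choice of $\tau_i$ gives $d_i\leq\mu(\be_i)$.
\end{proof}

\subsection{The exceptional family}

\begin{proof}[Proof of Theorem \ref{thm:exception}]
The first condition is sufficient by Lemma \ref{lem:two} and \eqref{eq:basic}. For the second, let $\deg r\leq n$ and $\deg p\leq2$. As in \cite{EF,EL}, put $x_2=Y^2+ZX$, $x_3=Y+Zr(x_2)$ and $x_4=(x_2-x_3^2)/Z+p(x_3)$. As $Z\to0$, the automorphism $(x_4,x_3)$ tends to $(X-2Yr(Y^2)+p(Y),Y)$. Conjugating by translations gives the remaining cases.

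Conversely, let $\theta=(X+P(Y),Y)\in\cl{(2,n,2)}$ with $\deg P>n+2$, and take $x_0,\ldots,x_4$ as above. Furter \cite{F15} proved that $\G_{(d)}$ does not meet $\cl{(2,n)}$ or $\cl{(n,2)}$ when $d>n+1$. If $1$ or $2$ were a cut, \eqref{eq:factor} would therefore write $\theta$ as a product of affine maps and triangular maps of degree at most $n+1$. This is impossible, since reducing a word does not increase the largest degree of its factors.

So $0$ and $3$ are consecutive cuts, and $\bar x_3$ is a multiple of the linear form $\bar x_1$. It is also an affine combination of the components of $\theta$, so we may assume $\bar x_1=\bar x_3=Y$. Restrict to the line $x_0=0$, $x_1=t$. The relations become
$$x_2=p(t)=q(x_3)+\gamma x_4,\qquad x_3=\beta t+r(x_2),$$
where $p$ and $q$ are quadratic and $\deg r=n$. Since $(x_0,x_1)$ and $(x_3,x_4)$ are automorphisms over $\OO$, the coefficients of $p$ and $q$ lie in $\OO$, and so does $\gamma$. Since $2$ is not a cut, $\gamma\in Z\OO$. Thus $\bar p=\bar q$, and this polynomial is nonconstant. Finally, $\bar x_4(t)$ is a nonzero multiple of $P(t)$ plus an affine function.

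Suppose first that $\deg\bar p=1$. Then $p$ and $q$ have compositional inverses in $\OO[[s]]$ that are linear modulo $Z$. With $s=p(t)$ we have $x_3=q^{-1}(s-\gamma x_4)$. Hence
$$\sum_kc_ks^k:=\gamma^{-1}\big(q^{-1}(s)-\beta p^{-1}(s)-r(s)\big)$$
lies in $\OO[[s]]$ and reduces to a nonzero multiple of $\bar x_4$. The inverse of $p_1t+p_2t^2$ has $k$th coefficient $C_{k-1}p_1^{-1}(-p_2/p_1^2)^{k-1}$, where $C_k$ is the Catalan number. So for $k>n$, the element $y_k=c_k/C_{k-1}$ of $\OO$ is a fixed $\IC((Z))$-linear combination of $a^k$ and $b^k$, for some $a,b\in Z\OO$. Therefore
$$y_{k+2}=(a+b)y_{k+1}-ab\,y_k\in Z\OO\qquad(k>n).$$
This gives $\deg P\leq n+2$, contrary to our assumption.

Hence $\deg\bar p=2$. Translate $t$ by an element of $\OO$ so that $p$ is even, and complete the square in $q$. We obtain
$$\gamma x_4=p(t)-q_0-q_2\big(\beta t+E(t)\big)^2,$$
where $q_2$ and $\beta$ are units, and $E\in\OO[t]$ is even of degree at most $2n$. The odd part of $x_4$ is $-2q_2\beta tE/\gamma$. It has degree at most $2n+1$, and its integrality shows that $E\in\gamma\OO[t]$. Then $E^2/\gamma$ reduces to zero, so the even part of $\bar x_4$ has degree at most $2$. This is the second condition.

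For $n\geq3$, the polynomial $Y^{n+3}+Y^4$ satisfies neither condition. Indeed, the second would force $n+3$ to be odd. The coefficient of $Y^{n+2}$ would then force $c=0$, and the term $Y^4$ gives a contradiction. Thus $\mu(2,n,2)=n+2$.
\end{proof}

\end{document}
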